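# Iterated Class Forcing with Mixed Supports

Claude

*Autonomous unpublished manuscript*

We prove an iteration theorem for class forcing in which the size of the supports is chosen separately at each uncountable regular cardinal. Let $X$ be **any** class of regular cardinals with $\omega\in X$. For $\kappa\in X$, fewer than $\kappa$ coordinates of a condition may act at or below $\kappa$, and the iterands must have an amalgamation property. For $\kappa\notin X$, as many as $\kappa$ coordinates may do so, and a fusion property suffices. We call such forcings *$X$-graded*. Our hypothesis, which holds in $L$, is

$(*)_X$ GCH holds, and $\diamondsuit(\{\xi<\kappa\mid\operatorname{cof}\xi=\omega\})$ holds for every regular $\kappa\notin X$.

Under $(*)_X$, the $X$-graded forcings preserve ZFC, cofinalities and GCH, and they are closed under iterations of every length $\le\mathrm{ORD}$. No instance of diamond can be omitted (Proposition 5).

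Friedman [93] states iteration theorems for two patterns: stratified forcing with short supports, and $\Delta$-stratified forcing with long supports. He notes that hybrids are covered by neither. His Stratification Theorem also needs a further hypothesis, since as stated it fails at length $\omega$ (Proposition 4). Friedman–Schrittesser [20] prove a short-support theorem whose hypotheses include linking and continuity. Its counterpart here, with differently formulated hypotheses, is the case where $X$ contains all regular cardinals. The other patterns appear to be new. The purely short and purely long cases need only GCH.

For example, over $L$ one may iterate for ORD steps with long supports, choosing freely at stage $i$ among the following, on any set of regular cardinals $\ge\operatorname{card}(i)$:

- Easton products of Cohen, Hechler and almost disjoint coding forcings;
- the same products with nonstationary support;
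- Sacks forcing at inaccessibles.

Cofinalities and GCH are preserved. With $X=\{\omega\}$ one may iterate Easton products having Sacks factors at arbitrary uncountable regular cardinals.

Several ideas are borrowed. The auxiliary orderings and definable closure come from the two works above. Amalgamation is modelled on the isomorphism conditions of Shelah [98, Chapters VII and VIII]. Fusion along a diamond sequence at a single cardinal goes back to Kanamori [80] and Rosłanowski–Shelah [01].

The ground model is a countable transitive model $\langle V,A\rangle$ of ZFC with $V=L[A]$. Classes are definable over it with parameters, $\Sigma_n$ refers to this structure, and choices use its canonical wellordering. The letters $\kappa,\mu,\nu$ denote infinite regular cardinals. Call $\kappa\notin X$ *sparse* if it is inaccessible and $X\cap\kappa$ is nonstationary. Sparseness is always computed in the ground model.

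Let $P$ be a class forcing with weakest condition $1$ and relations $\le_\kappa$, $\sqsubseteq_\kappa$. Think of $q\le_\kappa p$ as "$q$ extends $p$ only above $\kappa$", and of $q\sqsubseteq_\kappa p$ as "above $\kappa$, $q$ extends $p$".

The *height* $\operatorname{ht}(p)$ is the least $\kappa$ with $p\not\le_\kappa1$, or $\infty$ if there is none. A condition obtained from given conditions is *neat* if its height is at least the minimum of theirs. We say that $q$ *$\kappa$-reduces $D$ via $E$* if $E\subseteq D$ has size $\le\kappa$, $E$ is predense below $q$, and $q\sqsubseteq_\kappa e$ for all $e\in E$.

In our games, Player I opens with a condition $p$, which is the first term of a descending sequence $\langle q_\xi\rangle$. At stage $\xi$ he plays $d_\xi\le q_\xi$; he *passes* if $d_\xi=q_\xi$. Player II supplies all later $q_\xi$, including those at limits. All relations and strategies are to be definable, uniformly in $\kappa$, from one parameter $z$.

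**Definition.** In the *closure game* the whole sequence $q_0,d_0,q_1,d_1,\dots$ descends. Whenever it has been $\le_\mu$-descending so far, II must keep it so. She must move at a limit $\delta$ if there is an infinite cardinal $\lambda$ such that the sequence is $\le_\mu$-descending for all $\mu\le\lambda$, and either $\delta\le\lambda$ or $\delta<\lambda^+\notin X$. At other limits the game ends. She wins if she can always move when required.

Fix a winning strategy for her and a large integer $m$.

**Definition.** For $\kappa>\omega$, a *$\kappa$-run* is a pair $(M,\rho)$ such that:

1. $M\prec_{\Sigma_m}V$ has size $<\kappa$ and contains $\kappa$ and $z$, and $M\cap\kappa$ is an ordinal of cofinality $\omega$.
2. $\rho$ is a $\le_\omega$-descending play through stage $\omega$ by this strategy, with finite initial segments in $M$. We write $r_n$ for its $q_n$, and $r$ for its last move.
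3. Every open dense class that is $\Sigma_m$ in a parameter from $M$ is $\mu$-reduced by some $r_n$ via some $E\in M$, for some $\mu\in M\cap\kappa$.

Note that $E\subseteq M$ in 3. Two $\kappa$-runs $(M,\rho)$, $(M',\rho')$ are *twins* via $h$ if $h:M\to M'$ is an isomorphism for $\in$ and $A$ which fixes $M\cap M'$ pointwise and carries the finite initial segments of $\rho$ to those of $\rho'$. Say that $h$ *respects* a generic $G$ if
$$s\in G\iff h(s)\in G\qquad\text{for all }s\in P\cap M.$$
An *amalgam* of the twins is a neat common extension $w$ of their last moves $r,r'$ such that $h$ respects every generic containing $w$. This is first order: it says that an extension of $w$ is compatible with $s$ iff it is compatible with $h(s)$.

**Definition.** Let $\kappa\notin X$. For $\xi<\kappa$, call $\mu<\kappa$ *frozen at $\xi$* if $\mu\le\xi$ or $\kappa$ is not sparse.

The *fusion game at $\kappa$* starts at a stage $\xi_0\in[\omega,\kappa)$ chosen by I and ends with $q_\kappa$. Here II need not extend $d_\xi$. Her moves must be neat with respect to the earlier moves, and $q_\xi\le_\mu q_\eta$ must hold whenever $\eta<\xi$ and $\mu$ is frozen at $\eta$.

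Given a play $\pi$, let $\pi\restriction\eta$ be the position before I's move at stage $\eta$ (the opening, if $\eta\le\xi_0$). A $\kappa$-run $(M',\rho')$ with $\xi=M'\cap\kappa$ is *on time* if its last move is $d_\xi$ and $\pi\restriction\eta\in M'$ for all $\eta<\xi$. Player II wins if she can always move and, for every such run:

1. $q_\kappa\sqsubseteq_\kappa d_\xi$;
2. it has an amalgam with every twin $(M,\rho)$ such that $\pi\in M$ and $r\le q_\kappa$.

**Definition.** $P$ is *$X$-graded* if the following hold for some such relations and strategies and some $m$.

(a1) Each $\le_\kappa$ is a preorder, and ${\le_\kappa}\subseteq{\le_\mu}\subseteq{\le}\subseteq{\sqsubseteq_\mu}\subseteq{\sqsubseteq_\kappa}$ for $\mu\le\kappa$. If $r\le q\sqsubseteq_\kappa p$, then $r\sqsubseteq_\kappa p$. Only $1$ has height $\infty$.

(a2) If $q\le p$ and $\operatorname{ht}(q)>\kappa$, then $q\le_\kappa p$. If $q\sqsubseteq_\kappa p$ and $\operatorname{ht}(p)>\kappa$, then $q\le p$.

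(a3) If every extension of $q$ is compatible with $p$, then $p,q$ have a neat common extension.

(a4) They also have one if $\kappa\in X$, $q\sqsubseteq_\kappa p$ and $\operatorname{ht}(q)>\kappa$.

(a5) If $\kappa\in X$ and $d\le p$, there is $q\le_\kappa p$, neat with respect to $p,d$, such that $q\sqsubseteq_\kappa d$.

(b) (Closure) II has a winning strategy in the closure game.

(c) ($\omega$-Reduction) If $D$ is open and dense below $p$, some $q\le_\omega p$ $\omega$-reduces $D$.

(d) (Amalgamation) For uncountable $\kappa\in X$, twin $\kappa$-runs with $r\sqsubseteq_\kappa r'$ have an amalgam.

(e) (Fusion) For $\kappa\notin X$, II has a winning strategy in the fusion game at $\kappa$.

Increasing $m$ leaves fewer runs, so we may take $m$ as large as we like. By (a2), II's moves in the closure game are neat.

**Theorem 1.** *Assume $(*)_X$ and let $P$ be $X$-graded. Then for every $\kappa$:*

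$(R_\kappa)$ *Let $\langle D_j\mid j<\kappa\rangle$ be a definable sequence of open classes dense below $p$. If $\nu<\kappa$ or $\nu=\kappa\in X$, some $q\le_\nu p$ $\kappa$-reduces every $D_j$.*

*Moreover $P$ preserves ZFC (with predicates for $A$ and the generic), cofinalities and GCH.*

*Proof.* $(R_\omega)$ follows from (b) and (c). Let $\kappa>\omega$ and assume $(R_\mu)$ for all $\mu<\kappa$.

For a $\kappa$-run $(M,\rho)$ and $y\in M$, the *type* of $(M,\rho,y)$ is the isomorphism type of $\langle M,\in,A\rangle$ with constants for $\kappa,z,y$ and the finite initial segments of $\rho$. By GCH there are at most $\kappa$ types.

*Claim.* There is a sequence $\langle t_\zeta\mid\zeta<\kappa\rangle$ such that for every set $y$ and every $r_0\in P$, some $\kappa$-run $(M,\rho)$ opening with $r_0$ has $y\in M$ and $(M,\rho,y)$ of type $t_\zeta$. Here $\zeta\ge M\cap\kappa$, with equality if $\kappa\notin X$.

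First, any definable family of fewer than $\kappa$ open dense classes can be reduced by one $\le_\omega$-extension, each class at some $\mu<\kappa$. This is immediate from the induction hypothesis unless the family has singular size $\lambda$ and $\kappa=\lambda^+$. In that case split it into $\operatorname{cof}\lambda$ blocks of regular sizes strictly between $\operatorname{cof}\lambda$ and $\lambda$. Reduce the blocks successively by $\le_{\operatorname{cof}\lambda}$-extensions in the closure game.

Fix $m'$ much larger than $m$. Take a continuous $\in$-chain $\langle M_\xi\mid\xi<\kappa\rangle$ of $\Sigma_{m'}$-elementary submodels of size $<\kappa$, containing $\kappa,z,y,r_0$, with $M_\xi\cap\kappa\in\kappa$. If $\langle\xi_n\mid n<\omega\rangle$ increases to $\xi$, then $M_\xi$ carries a run opening with $r_0$: at stage $n$, Player I reduces the classes with parameters in $M_{\xi_n}$. So for $\kappa\in X$ it suffices to list each type unboundedly often.

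For $\kappa\notin X$, fix a diamond sequence and read its terms as codes of structures. Let $t_\xi$ be the type of some $(M'',\rho'',y'')$ with $M''\prec_{\Sigma_{m'}}V$ such that the $\xi$-th term codes $M''$ with constants for $\kappa,z,y''$ and the opening of $\rho''$, if such a triple exists.

Given the chain above, there is $\xi=M_\xi\cap\kappa$ of cofinality $\omega$ at which diamond codes $M_\xi$ with constants for $\kappa,z,y,r_0$. A triple as described then exists. Pull the finite part of the chosen $\rho''$ back to $M_\xi$. By elementarity the result follows II's strategy and has the required reductions. Her move at $\omega$ completes it to a run of type $t_\xi$. This proves the Claim.

We now construct a play $\pi$ from $p$ through stage $\kappa$. Use the closure game if $\kappa\in X$, and otherwise the fusion game with $\xi_0=\nu$. Along the way define $f:\kappa\to V$, with $f\restriction\zeta$ fixed before stage $\zeta$. By bookkeeping, its range is to contain all positions $\pi\restriction\eta$, $\eta<\kappa$, and all elements of the models chosen.

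At stage $\zeta$ look for a triple $(M',\rho',y')$ of type $t_\zeta$, where $y'=(f',j',\dots)$ and $\xi'=M'\cap\kappa\le\zeta$, such that
$$f'\restriction\xi'=f\restriction\xi',\qquad r'_0\le q_\zeta,\qquad r'_0\in D_{j'}.$$
If there is one, choose one and let $e_\zeta$ be its last move. Otherwise let $e_\zeta=q_\zeta$. In the fusion game I plays $e_\zeta$. In the closure game he uses (a5) to play $d_\zeta\le_\kappa q_\zeta$ with $d_\zeta\sqsubseteq_\kappa e_\zeta$.

Put $q=q_\kappa\le_\nu p$ and $E_j=\{e_\zeta\in D_j\mid q\sqsubseteq_\kappa e_\zeta\}$. To see that $E_j$ is predense below $q$, take $r_0\le q$ in $D_j$. Apply the Claim to $y=(f,j,\pi,\beta)$, where $\beta$ is for now arbitrary. We get $(M,\rho)$ and $\zeta$; let $\xi=M\cap\kappa$.

The triple $(M,\rho,y)$ was a candidate at stage $\zeta$, so some $(M',\rho',y')$ was chosen there. The isomorphism $h:M\to M'$ fixes $\xi$ pointwise, so $j'=j$. It also fixes $f[\xi]$ pointwise. Since
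$$M\cap M'\subseteq M\cap\operatorname{ran}f=f[\xi],$$
the runs are twins. If $\kappa\in X$, then $r\le q\sqsubseteq_\kappa e_\zeta=r'$ and (d) applies. If $\kappa\notin X$, the positions $\pi\restriction\eta$, $\eta<\xi$, lie in $f[\xi]\subseteq M'$. So $(M',\rho')$ is on time and (e) applies. In both cases $e_\zeta\in E_j$, and there is an amalgam $w\le r_0,e_\zeta$. This proves $(R_\kappa)$.

Thus $P$ is pretame: below any condition there is one below which a given definable set-indexed family of dense classes has predense subsets. Pretame forcings have definable forcing relations and preserve ZFC without Power Set (Friedman [00, Chapter 2]). By $(R_\kappa)$, every new $\kappa$-sequence of ordinals is covered by a ground model set of size $\kappa$. Hence cofinalities are preserved.

If Power Set or GCH failed at $\lambda$, then, with $\kappa=\lambda^+$, some $p$ would force some $\tau$ to be a one-to-one $\kappa^+$-sequence of subsets of $\lambda$. Repeat the construction below $p$ with $f(0)=\tau$, and take $\beta\in\kappa^+\setminus\operatorname{ran}f$. Then $h(\tau)=\tau$ and $h(\beta)\ne\beta$.

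Let $G$ be a generic containing $w$. For each $\gamma<\lambda$, some $s\in G\cap M$ decides "$\gamma\in\tau(\beta)$". Then $h(s)\in G$ decides "$\gamma\in\tau(h(\beta))$" in the same way. So $\tau(\beta)=\tau(h(\beta))$, a contradiction. $\dashv$

We turn to iterations. Write $G_i$ for the $P_i$-generic and $G(i)$ for the $Q_i$-generic. We do not distinguish a name from its value, and we identify names for $1$ with $1$. Put
$$S_\kappa(p)=\{i\mid p\restriction i\nVdash_i\operatorname{ht}(p(i))>\kappa\},\qquad \Delta(p)=\{\kappa\mid S_\kappa(p)\not\subseteq\kappa\}.$$

**Definition.** $\langle P_i,Q_i\mid i<\alpha\rangle$, where $\alpha\le\mathrm{ORD}$, is an *$X$-graded iteration* if each $Q_i$ is forced to be $X$-graded over $\langle V[G_i],A,G_i\rangle$, and to have only conditions of height $>\kappa$ whenever $\kappa^+\le i$. Thus $S_\kappa(p)\subseteq\kappa^+$, as in Friedman [93].

It has *$X$-supports* if at limits, including $\alpha$, we take exactly the set-sized threads $p$ such that:

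1. $S_\kappa(p)$ has size $<\kappa$ for $\kappa\in X$, and size $\le\kappa$ for $\kappa\notin X$;
2. $\Delta(p)\cap\kappa$ is nonstationary in each inaccessible $\kappa$.

We require the $P_i$, their atomic forcing relations and the graded structures of the $Q_i$ to be uniformly definable for $i<\alpha$, with a single $m$. We also require that applying a strategy, choosing an amalgam or a witness to (a3)–(a5), and defining by cases can be carried out definably on names.

For uniformly defined set-sized iterands these two requirements are automatic. For proper class iterands one admits formal terms for the listed operations as names, and the uniform definability of the forcing relations is an assumption.

When $X$ contains all regular cardinals, 2 follows from 1 and we have Friedman's short diagonal supports. When $X$ consists of $\omega$ and the successor cardinals, we have his long diagonal supports.

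**Mixed Support Theorem.** *Assume $(*)_X$. If $\langle P_i,Q_i\mid i<\alpha\rangle$ is an $X$-graded iteration with $X$-supports, then $P_\alpha$ is $X$-graded. In particular it preserves ZFC, cofinalities and GCH.*

*Proof.* We argue by induction on $\alpha$, so Theorem 1 applies to each $P_i$, $i<\alpha$. Define:

- $q\le_\kappa p$ iff $q\restriction i\Vdash_i q(i)\le_\kappa p(i)$ for all $i$;
- $q\sqsubseteq_\kappa p$ iff, for all $i$, $q(i)\sqsubseteq_\kappa p(i)$ whenever $q\restriction i,\ p\restriction i\in G_i$.

Include $\alpha$ in $z$ if it is an ordinal, and take $m$ much larger than the integer used for the iterands.

*Clauses (a1)–(a5).* Clauses (a1) and (a2) hold coordinatewise. For the second half of (a2), show $q\restriction i\le p\restriction i$ by induction on $i$.

If $w$ is built from finitely many conditions by neat choices at each coordinate, then each $S_\mu(w)$ is contained in the union of their $\mu$-supports. So $w$ is a condition and is neat. This gives (a4). For (a5), let $q(i)$ be a witness for $d(i)\le p(i)$ if $d\restriction i\in G_i$, and let it be $p(i)$ otherwise.

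Suppose every extension of $q$ is compatible with every $p\restriction(i+1)$. Then $q\restriction i$ forces that every extension of $q(i)$ is compatible with $p(i)$. Applying (a3) at each coordinate gives a neat common extension of $p,q$. This proves (a3). It also shows that it is dense either to extend $p$ or to be incompatible with some $p\restriction(i+1)$. Hence for $\beta\le\alpha$ and $p\in P_\beta$,
$$p\in G_\beta\iff p(i)\in G(i)\text{ for all }i<\beta.\tag{1}$$

*Closure.* At coordinate $i$, working below $p\restriction i$, II simulates the closure game for $Q_i$ opening with $p(i)$. At stage $\xi$ she feeds it $d_\xi(i)$ if $d_\xi\restriction i\in G_i$, and a pass otherwise. She lets $q_\xi(i)$ name the moves of the strategy for $Q_i$.

If the main play is $\le_\mu$-descending, so are all the simulated plays. Thus they continue as long as required. By induction on $i$ we get $q_{\xi+1}\restriction i\le d_\xi\restriction i$, and the rule about $\le_\mu$ is obeyed. By neatness,
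$$S_\mu(q_\xi)\subseteq S_\mu(p)\cup\bigcup_{\eta<\xi}S_\mu(d_\eta).\tag{2}$$
At a limit stage, with $\lambda$ as in the rules, $S_\mu$ has not grown for $\mu\le\lambda$. For $\mu>\lambda$ the union in (2) has at most $\lambda$ terms. So both support conditions hold.

*$\omega$-Reduction.* Let $D$ be open and dense below $p$. The case $\alpha=0$ is trivial.

Suppose $\alpha=\beta+1$. Apply (c) for $Q_\beta$ to $\{e(\beta)\mid e\in D,\ e\restriction\beta\in G_\beta\}$. Densely often below $p\restriction\beta$, particular names are forced to be witnesses. Reduce this dense class and define by cases. We obtain $q'\le_\omega p\restriction\beta$ and names $\dot q,\dot s_k$ $(k<\omega)$ such that $q'$ forces $\dot q\le_\omega p(\beta)$ to reduce the given class via $\{\dot s_k\mid k<\omega\}$.

By $(R_\omega)$ for $P_\beta$, take $q''\le_\omega q'$ which reduces each class
$$\{t\mid\text{for some }e\in D,\ t\le e\restriction\beta\text{ and }t\Vdash\dot s_k=e(\beta)\}$$
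via a set $T_k$. Then $q''{}^\frown\dot q$ reduces $D$ via the conditions $t^\frown e(\beta)$, where $t\in T_k$ and $e$ is a chosen witness for $t,k$.

Suppose $\alpha$ is a limit or ORD. We first show:

(3) For $\beta<\alpha$ and $p'\le p$, there are $q\le_\omega p'$ and a countable $E\subseteq D$ such that $q\sqsubseteq_\omega e$ for all $e\in E$, and $\{e\restriction\beta\mid e\in E\}$ is predense below $q\restriction\beta$.

By (c) for $P_\beta$, find $q'\le_\omega p'\restriction\beta$ and $e_k\le p'$ in $D$ with $\{e_k\restriction\beta\mid k<\omega\}$ predense below $q'$. Consider the $t$ which, for some $k=k(t)$, extend $e_k\restriction\beta$ and are incompatible with $e_l\restriction\beta$ for all $l<k$. They are dense below $q'$. Let $q\restriction\beta\le_\omega q'$ reduce them via $T$.

For $i\ge\beta$, let $k$ be least with $e_k\restriction\beta\in G_\beta$. If $e_k\restriction i\in G_i$, let $q(i)$ witness (a5) at $\omega$ for $e_k(i)\le p'(i)$. Otherwise let $q(i)=p'(i)$. The $\omega$-support does not grow, and the other supports lie in countable unions of supports, so $q$ is a condition. The set $E=\{t^\frown e_{k(t)}\restriction[\beta,\alpha)\mid t\in T\}$ witnesses (3).

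Now apply (3) at each stage $n<\omega$ of a $\le_\omega$-descending closure play, with increasing $\beta_n$, obtaining sets $E_n$ and a final condition $q$. If $\alpha<\omega_1$, take the $\beta_n$ cofinal in $\alpha$. Otherwise take $\beta_{n+1}<\omega_1$ above $S_\omega(e)$ for all $e\in E_n$. Let $\beta=\sup_n\beta_n$.

Given $r\le q$, choose $n$ with $S_\omega(r)\cap\beta\subseteq\beta_n$. Choose $e\in E_n$ and $u\le r\restriction\beta_n,\ e\restriction\beta_n$. We have $r\sqsubseteq_\omega e$, and no $i\ge\beta_n$ lies in both $S_\omega(r)$ and $S_\omega(e)$. So (a2) and (a4) extend $u$, one coordinate at a time, to a common extension of $r$ and $e$. Thus $q$ reduces $D$ via $\bigcup_nE_n$.

*Passing to coordinates.* Let $(M,\rho)$ be a $\kappa$-run for $P_\alpha$, let $i\in M\cap\alpha$, and suppose $r\restriction i\in G_i$. We check that $M[G_i]$, with the simulated play at $i$, is a $\kappa$-run for $Q_i$. We call it the *derived run*; its last move is $r(i)$.

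Open dense classes in $P_i$ pull back to open dense classes in $P_\alpha$. So $G_i$ meets inside $M$ those of the relevant bounded complexity with parameters in $M$. By the Tarski–Vaught argument, $M[G_i]$ is sufficiently elementary and has the same ordinals as $M$. It contains the finite initial segments of the simulated play.

Let $\dot D$ be defined from a name in $M$, with the complexity required for $Q_i$. We may assume it is forced to be open dense in $Q_i$. Some $r_n$ $\mu$-reduces $\{e\mid e\restriction i\Vdash e(i)\in\dot D\}$ via some $E\in M$, with $\mu\in M\cap\kappa$. Then $r_n(i)$ $\mu$-reduces $\dot D$ via $\{e(i)\mid e\in E,\ e\restriction i\in G_i\}\in M[G_i]$, as required.

Next let $(M,\rho)$, $(M',\rho')$ be twins via $h$, and put $\xi=M\cap\kappa$. Suppose $i\in M\cap M'\cap\alpha$ and $r\restriction i,\ r'\restriction i\in G_i$. If $h$ respects $G_i$, it induces an isomorphism $h_i:M[G_i]\to M'[G_i]$. An element of both models has its index in the wellordering of $L[A,G_i]$ in $M\cap M'$, so $h_i$ fixes it. Thus the derived runs are twins.

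The next fact says that only the coordinates below $\xi$ matter.

(4) Let $i\in M\cap M'\cap\alpha$ or $i=\alpha$, and let $r\restriction i,\ r'\restriction i\in G_i$. Suppose that $h$ respects $G_j$ and $h_j$ respects $G(j)$ for all $j<\min(i,\xi)$. Then $h$ respects $G_i$.

To prove it, fix $s\in P_i\cap M$. Some $r_n$ $\mu$-reduces, via some $E\subseteq M$ and with $\mu<\xi$, the class of $e$ such that $e\restriction i$ extends $s$ or is incompatible with $s$. Choose $e\in E$ with $e\restriction i\in G_i$. It suffices to show $h(e)\restriction i\in G_i$.

Using (1), we check $h(e)(j)\in G(j)$ by induction on $j<i$. For $j<\xi$ this holds because $h(e)(j)=h_j(e(j))$. For $j\ge\xi$, note that $S_\mu(h(e))\in M'$ is a subset of $\kappa$ of size $\le\mu$, hence a subset of $\xi$. So $h(e)(j)$ has height $>\mu$. Since $r'_n\sqsubseteq_\mu h(e)$, clause (a2) gives $r'_n(j)\le h(e)(j)$. As $r'_n(j)\in G(j)$, this proves (4).

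By induction on $i$, (4) yields a recipe for amalgams:

(5) Let $\xi\cap\alpha\subseteq Z\subseteq M\cap M'$. Build $w$ recursively, taking $w(i)$ to be a neat common extension of $r(i),r'(i)$, and an amalgam of the derived runs when $i\in Z$. On reaching any $i\in Z$, the condition $w\restriction i$ forces that the derived runs are twins. If all the choices can be made, $w$ is an amalgam.

*Amalgamation.* Let $\kappa\in X$ and $r\sqsubseteq_\kappa r'$. By (2), $S_\kappa(r)\subseteq M$ and $S_\kappa(r')\subseteq M'$. Use (5) with $Z=M\cap M'$. At each step $w\restriction i$ forces $r(i)\sqsubseteq_\kappa r'(i)$. For $i\in Z$ apply (d) for $Q_i$. For $i\notin Z$, one of $r(i),r'(i)$ has height $>\kappa$, so (a2) or (a4) applies.

*Fusion.* Let $\kappa\notin X$, and let I open with $p$ at stage $\xi_0$. Player II keeps a continuous nondecreasing sequence of ordinals $\lambda_\xi\in[\xi,\kappa)$.

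If $\kappa$ is sparse, attach to each condition $d$ a club $C(d)\subseteq\kappa$ of infinite cardinals disjoint from $X\cup\Delta(d)$. Let $\lambda_\xi$ be the least element $\ge\xi$ of $C(p)\cap\bigcap_{\eta<\xi}C(d_\eta)$.

If $\kappa$ is not sparse, let $\lambda_\xi=\xi$. In this case $S_{<\kappa}(d)=\bigcup_{\mu<\kappa}S_\mu(d)$ is a bounded subset of $\kappa$ for every $d$. This is clear for successor $\kappa$. Otherwise $X\cap\kappa$ is stationary, and Fodor's lemma bounds the sizes of the increasing sets $S_\mu(d)$ below $\kappa$.

Call $\xi$ *active* if $\lambda_\xi=\xi$. Enumerate each $\kappa$-support in type $\le\kappa$. Let $Z_\xi$ consist of:

- all ordinals below $\lambda_\xi$;
- the first $\xi$ elements of $S_\kappa(p)$ and of each $S_\kappa(d_\eta)$, $\eta<\xi$;
- the elements of $S_{<\kappa}(p)$, if $\kappa$ is not sparse.

These sets have size $<\kappa$ and increase continuously.

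Coordinate $i$ *waits* as long as $i\notin Z_\xi$. While it waits, II simulates there a closure game opening with $p(i)$. At the first $\xi$ with $i\in Z_\xi$ it *enters*, and she switches to a fusion game opening with $q_\xi(i)$ at stage $\xi$.

At stage $\xi$ she feeds $d_\xi(i)$ to the current game if $\xi$ is active and $d_\xi\restriction i\in G_i$. For waiting $i$ she also requires that $i\notin S_\mu(d_\xi)$ for every $\mu$ frozen at $\xi$. In all other cases she feeds it a pass.

We check that the closure games last long enough. Let $i$ be waiting at $\xi<\kappa$.

- If $\kappa$ is not sparse, all conditions so far at $i$ have height $\ge\kappa$. As $\kappa\notin X$, the game continues at $\xi$.
- If $\kappa$ is sparse, then $i\ge\lambda_\xi$, and the cardinal $\lambda_\xi$ belongs neither to $\Delta(p)$ nor to any $\Delta(d_\eta)$, $\eta<\xi$. So all conditions so far at $i$ have height $>\lambda_\xi\ge\xi$, and again the game continues.

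At a coordinate that never enters, all heights exceed $\kappa$, so the game reaches stage $\kappa$.

These height bounds and the feeding rule show that, if $\mu$ is frozen at $\eta$ and $i$ is waiting at $\eta$, then heights at $i$ stay above $\mu$ up to and including its entry. By (a2) before entry, and the rules of the fusion game afterwards, $q_\xi\le_\mu q_\eta$ for $\xi>\eta$. Together with neatness this gives
$$S_\mu(q_\xi)\subseteq S_\mu(p)\cup\bigcup\{S_\mu(d_\eta)\mid\eta<\xi\text{ is active and }\mu\text{ is not frozen at }\eta\}.\tag{6}$$

For $\mu\ge\kappa$ there are at most $\kappa$ terms, which is allowed. For $\mu<\kappa$ there are new terms only if $\kappa$ is sparse, and then only for $\eta<\mu$. This is allowed if $\mu\notin X$. If $\mu\in X$, the active stages are bounded below $\mu$, because they lie in the closed set $C(p)$, which omits $\mu$. Finally,
$$\Delta(q_\xi)\subseteq\Delta(p)\cup\bigcup_{\eta<\xi}\bigl(\Delta(d_\eta)\setminus(\eta+1)\bigr),$$
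which is nonstationary in every inaccessible by normality. So II's moves are conditions and are legal.

Now let $(M',\rho')$ be on time, with $\xi=M'\cap\kappa$. For $\xi_0\le\eta<\xi$, both $\lambda_\eta$ and $Z_\eta$ belong to $M'$. Hence $\xi$ is active and $\xi\subseteq Z_\xi\subseteq M'$.

If $\mu$ is frozen at $\xi$, every condition in $M'$ has its $\mu$-support inside $\xi$. For sparse $\kappa$ this holds because $\xi$ is singular, so $\mu<\xi$. For other $\kappa$ it holds because $S_{<\kappa}$ is bounded. By (2) applied to $\rho'$, we get $S_\mu(d_\xi)\subseteq\xi$.

So whenever $d_\xi\restriction i\in G_i$, the condition $d_\xi(i)$ is fed to the game at $i$. If $i\notin Z_\xi$, this gives $q_\kappa(i)\le d_\xi(i)$. If $i\in Z_\xi$, the derived run is on time for the fusion play at $i$, so $q_\kappa(i)\sqsubseteq_\kappa d_\xi(i)$. Therefore $q_\kappa\sqsubseteq_\kappa d_\xi$.

Lastly let $(M,\rho)$ be a twin with $\pi\in M$ and $r\le q_\kappa$. Then $Z_\xi\subseteq M$ as well. Use (5) with $Z=Z_\xi$. For $i\in Z_\xi$, the fusion play at $i$ belongs to $M[G_i]$ and $r(i)\le q_\kappa(i)$, so (e) for $Q_i$ supplies an amalgam. For other $i$ take $w(i)=r(i)\le r'(i)$. Thus II wins. $\dashv$

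If the iterands are of purely long type at inaccessibles, diamond is unnecessary. The following replaces Friedman's $\Delta$-Stratification Theorem.

**Definition.** Let $X$ consist of $\omega$ and the successor cardinals. $P$ is *$\Delta$-graded* if it satisfies (a1)–(d) and, for every inaccessible $\kappa$:

(e′) II has a strategy for reaching stage $\kappa$, from any starting stage, in the following game. Player I plays $d_\xi\le_{\aleph_{\xi+1}}q_\xi$. Player II plays neatly, with $q_{\xi+1}\le d_\xi$ and $q_\xi\le_{\aleph_{\eta+1}}q_\eta$ for $\eta<\xi$.

**Theorem 2.** *Under GCH alone, Theorem 1 and the Mixed Support Theorem hold with "$\Delta$-graded" in place of "$X$-graded".*

*Proof.* In Theorem 1 only the proof of $(R_\kappa)$ for inaccessible $\kappa$ changes. Start the game of (e′) at stage $\nu$. At stage $\xi$ let I use $(R_{\aleph_{\xi+1}})$ to reduce all $D_j$ with $j\le\xi$.

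To preserve (e′), simulate its game at every coordinate, as we did for Closure. Then (2) holds with the union restricted to those $\eta$ with $\aleph_{\eta+1}<\mu$. There are fewer than $\mu$ such $\eta$ for $\mu\in X$, and at most $\mu$ otherwise. The condition on $\Delta$ again follows by normality. The rest of the iteration proof does not use (e). $\dashv$

Coding forcings are typically closed only under definable sequences. We now allow for this, in the spirit of the canonical witnesses of Friedman–Schrittesser [20].

**Definition.** Given $n$ and $x$, let $\theta_\xi$ be the least $\theta>\sup_{\eta<\xi}\theta_\eta$ such that $x\in L_\theta[A]\prec_{\Sigma_n}V$. A play is *$n$-definable* if, for some $x$ coding $z$ and the opening, a single formula defines I's $\xi$-th move from $x$ over $L_{\theta_\xi}[A]$, for every $\xi$. Player I announces $n$, $x$ and the formula, and shows $\theta_\xi$ with his move. For a forcing in $V[G_i]$, the formula defines a name for the move, which he also shows.

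$P$ is *definably* $X$-graded (or $\Delta$-graded) if the strategies are required to win only the $n$-definable plays, for all large $n$. In this version runs must use such plays and satisfy $M\cap\mathrm{ORD}\subseteq\sup_k\theta_k$.

**Theorem 3.** *Theorem 2 holds for definably $\Delta$-graded forcing. Theorem 1 and the Mixed Support Theorem hold for definably $X$-graded forcing if GCH holds and $X$ contains all regular cardinals, and for every $X$ if $V=L$ and $A=\emptyset$.*

*Proof.* Apart from the Claim, whenever we constructed a play, I followed a definable rule. Choose $n$ above the complexity of this rule and of II's strategy, and put their parameters into $x$. Each $L_{\theta_\xi}[A]$ then recognizes the earlier $\theta_\eta$ and computes the recursion correctly. So the play is $n$-definable.

The names fed to the simulated games are computed from the main play by fixed definable functions. So for large $n$, the simulations of an $n$-definable play are $n$-definable. For a simulation that starts late, put the earlier position into the parameter. If $\alpha=\mathrm{ORD}$, start the simulation at $i$ when first $i<\theta_\xi$; until then all conditions are trivial at $i$.

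It remains to reprove the Claim. Fix $n$ large compared with $m$, and use only $n$-definable runs, both in the Claim and in the search that follows it. Given $x$ coding $\kappa$ and $z$, let $M_k$ be the least elementary submodel of $L_{\theta_k}[A]$ containing $x$ with $M_k\cap\kappa\in\kappa$. Then $M_k\in M_{k+1}$, and $M(x)=\bigcup_kM_k\prec_{\Sigma_n}V$.

Each $r_0\in P\cap M(x)$ opens a canonical run on $M(x)$. Take $k$ least with $r_0\in M_k$ and use the parameter $(x,r_0,\theta_k)$. With $\theta_{l+1}$, for $l\ge k$, Player I plays the least $\le_\omega$-extension reducing the classes with parameters in $M_l$. This proves the Claim for $\kappa\in X$.

Suppose $V=L$, $A=\emptyset$ and $\kappa\notin X$. If $\xi=M(x)\cap\kappa$, then $M(x)$ collapses to some $L_\beta$ in which $\xi$ is regular. As $\xi$ is singular in $L$, such $\beta$ are bounded below $\xi^+$. So we can list the possible collapses of $(M(x),x)$ as $\langle b^\gamma_\xi\mid\gamma<\xi\rangle$.

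Consider those $x$ which code a sequence $\langle(y_\gamma,s_\gamma)\mid\gamma<\kappa\rangle$ with $s_\gamma\in P$. If $(M(x),x)$ collapses to $b^\gamma_\xi$, let $t^\gamma_\xi$ be the type of the canonical run opening with $s_\gamma$, together with $y_\gamma$. This does not depend on $x$, since the finite parts of the run are uniformly definable in $M(x)$.

Some sequence $\langle t^\gamma_\xi\mid\xi<\kappa\rangle$ satisfies the Claim. Otherwise choose a counterexample $(y_\gamma,s_\gamma)$ for each $\gamma$, and let $x$ code them all. Then $(M(x),x)$ collapses to some $b^\gamma_\xi$, so the $\gamma$-th pair is not a counterexample. $\dashv$

I have not checked these clauses against the fine-structural definitions of the Jensen coding forcings. The examples below do not depend on them.

**Examples**

(a) *Products.* For each $\mu$ let $R_\mu\subseteq H_{\mu^+}$ be a possibly trivial partial order with a weakest element. Suppose $R_\omega$ is ccc and, for $\mu>\omega$, descending sequences of length $<\mu$ in $R_\mu$ have greatest lower bounds. Let $P$ be the product with set-sized domains which are bounded in each inaccessible (*Easton*), or which are nonstationary in each inaccessible (*thin*).

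Give $\le_\kappa$ and $\sqsubseteq_\kappa$ their intended meanings. Clauses (a1)–(a5) hold factor by factor. Player II wins the closure game by taking greatest lower bounds. For (c), choose elements of $D$ below $p$ with pairwise incompatible $R_\omega$-parts and descending upper parts, for as long as possible. This stops at a countable stage. Combine $p(\omega)$ with a lower bound of the upper parts.

For twin $\kappa$-runs, *every* neat common extension is an amalgam. Indeed, let $r_n$ $\mu$-reduce, via $E$, the conditions deciding whether $s\in G$, and take $e\in E\cap G$. As $h$ fixes $M\cap H_\kappa$ pointwise, $h(e)$ agrees with $e$ at cardinals $\le\mu$. Above $\mu$ it is extended by $r'_n$. So $h(e)\in G$. For the same reason, $r(\mu)=r'(\mu)$ for all $\mu<M\cap\kappa$.

(b) *Easton products.* Say that $R_\kappa$ *has stems* if there is a map from $R_\kappa$ to $H_\kappa$ such that two descending $\omega$-sequences with termwise equal images have compatible greatest lower bounds. Cohen forcing, Hechler forcing and almost disjoint coding at $\kappa$ have stems. We count these maps as part of the definable structure.

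In an Easton product, the last moves of twin $\kappa$-runs agree everywhere below $\kappa$, since their domains there lie in $M\cap\kappa$. If $R_\kappa$ has stems, they are also compatible at $\kappa$, which gives (d). Player II wins the fusion game by copying each $d_\xi$ above $\kappa$ and changing nothing else. So an Easton product whose uncountable factors have stems is $X$-graded for every $X$.

(c) *Sacks forcing.* For $\kappa\notin X$, the factor $R_\kappa$ in (b) may instead be the perfect-tree forcing of Kanamori [80]. Its conditions are subtrees of $2^{<\kappa}$ that are closed under limits of length $<\kappa$, split above every node, and split at every limit of splitting nodes. We describe II's play in this factor. If the first splitting node $s$ of $d_\xi$ has length $\xi$, she replaces the part of $q_\xi$ above $s$ by that of $d_\xi$. At limits she intersects.

To see that $q_\kappa$ splits above each of its nodes $t$, we may assume that $t$ has length $\eta\ge\xi_0$. Both successors of the first splitting node of $q_\eta$ extending $t$ survive, since removing one would require an earlier splitting node extending $t$. So $q_\kappa$ is a condition.

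In an on-time run the stems have lengths cofinal in $\xi$, and their union $s$ is the first splitting node of $d_\xi$. A twin has the same $s$. Hence $r\le q_\kappa$ implies $r(\kappa)\le d_\xi(\kappa)$, and II wins.

(d) *Hybrids.* Let $X$ consist of $\omega$ and the successor cardinals. A thin product whose uncountable factors have stems is $X$-graded. Amalgamation at successors is as in (b).

At an inaccessible $\kappa$, II chooses clubs in $\kappa$ disjoint from the domains of $p$ and of each $d_\eta$. When $\xi$ lies in all the clubs chosen before stage $\xi$, she copies $d_\xi$ at every cardinal $>\xi$ other than $\kappa$. A factor $\mu<\kappa$ either changes at boundedly many stages below $\mu$, or has its index in all the clubs chosen before stage $\mu$ and stays trivial. So lower bounds exist, and their domains are nonstationary by normality.

If a run is on time at $\xi$, she copies at stage $\xi$. For a twin with $r\le q_\kappa$, the conditions $r$ and $r'$ then agree below $\xi$, are compatible at $\kappa$, and satisfy $r(\mu)\le r'(\mu)$ elsewhere. So II wins.

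If there are no Mahlo cardinals, the thin product of Cohen forcings is exactly the hybrid of Friedman [93]. If the inaccessible factors are trivial, the thin product is the full product and is $\Delta$-graded.

We end by showing that the hypotheses are needed. That $\omega$-iterations of closed $\kappa^+$-cc forcings can collapse $\kappa^+$ is due to Shelah [98, Appendix]; see Rosłanowski [18]. Here is a short example, which shows that density reduction cannot replace (d).

**Proposition 4.** *Assume GCH and let $\kappa>\omega$. There is an iteration of length $\omega$ with short diagonal supports, stratified in the sense of Friedman [93], whose limit collapses $\kappa^+$.*

*Proof.* Let $Q_0$ add $c:[\kappa^+]^2\to\omega\setminus\{0\}$ by conditions of size $<\kappa$. For $n>0$, let $Q_n$ consist of the partial functions $g:\kappa^+\to\kappa$ of size $<\kappa$ such that $g(\beta)\ne g(\gamma)$ whenever $c\{\beta,\gamma\}=n$. All these forcings are $<\kappa$-closed.

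In $Q_0*\dots*Q_n$, the ground model tuples with domains $[a]^2,a,\dots,a$ are dense. Among $\kappa^+$ of them, two agree on their common part by the $\Delta$-system lemma. They have a common extension: give all new pairs the colour $n+1$. So each $Q_n$ is forced to be $\kappa^+$-cc.

A $<\kappa$-closed, $\kappa^+$-cc subset of $H_{\kappa^+}$, placed at the cardinal $\kappa$, is stratified, with the identity as closure operator. For $\mu<\kappa$, the order $\le_\mu$ is $\le$ and dense sets are met outright. For $\mu\ge\kappa$, it is equality and dense sets are reduced by maximal antichains. Coding $H_{\kappa^{++}}$ and the class of cardinals into $A$ gives the required uniform strong witnesses.

Short diagonal supports yield the inverse limit, which is $<\kappa$-closed. The generic functions $g_n$ are total. So $\beta\mapsto\langle g_n(\beta)\mid n>0\rangle$ injects $(\kappa^+)^V$ into $(\kappa^\omega)^V$, a set of size $\kappa$. $\dashv$

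**Proposition 5.** *Assume GCH. All $X$-graded forcings preserve cofinalities if and only if $(*)_X$ holds.*

*Proof.* One direction is Theorem 1. Suppose diamond fails on the ordinals of cofinality $\omega$ below some $\kappa\notin X$. Let $P$ be the Easton product whose only nontrivial factor $R_\kappa$ consists of the sequences of length $<\kappa$ of subsets of $\kappa$. It collapses $\kappa^+$. By Examples (a) and (b), only Fusion at $\kappa$ needs checking.

Let II always play $p$. The first winning condition is trivial. Given the play $\pi$, put
$$\mathcal A_\eta=\{Y\cap\eta\mid Y\in\operatorname{ran}(d_\eta\restriction\eta)\}.$$
By Kunen's theorem, diamond on a stationary set follows from its version with $\operatorname{card}(\eta)$ guesses at each $\eta$. So there are $Y\subseteq\kappa$ and a club $C$ such that $Y\cap\eta\notin\mathcal A_\eta$ for all $\eta\in C$ of cofinality $\omega$.

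Suppose an on-time run $(M',\rho')$ had a twin $(M,\rho)$ with $\pi\in M$. We may take $Y,C\in M$, so $\xi=M\cap\kappa\in C$. By clause 3 in the definition of a run, $d_\xi$ maps $\xi$ onto $\mathcal P(\kappa)\cap M'$. Then $Y\cap\xi=h(Y)\cap\xi\in\mathcal A_\xi$, a contradiction. So no such twin exists, II wins, and $P$ is $X$-graded. $\dashv$

Proposition 5 concerns the whole class of graded forcings. I do not know whether diamond is needed to iterate the particular products of Example (d).

**References**

Friedman [93]: S. D. Friedman, *Iterated class forcing*, arXiv:math/9311203. Statements about this paper refer to the arXiv text.

Friedman [00]: S. D. Friedman, *Fine Structure and Class Forcing*, de Gruyter, 2000.

Friedman–Schrittesser [20]: S. D. Friedman and D. Schrittesser, *Projective measure without projective Baire*, Mem. Amer. Math. Soc., 2020; arXiv:1401.6808.

Kanamori [80]: A. Kanamori, *Perfect-set forcing for uncountable cardinals*, Ann. Math. Logic 19 (1980), 97–114.

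Rosłanowski [18]: A. Rosłanowski, *Explicit example of collapsing $\kappa^+$ in iteration of $\kappa$-proper forcings*, arXiv:1808.01636.

Rosłanowski–Shelah [01]: A. Rosłanowski and S. Shelah, *Iteration of $\lambda$-complete forcing notions not collapsing $\lambda^+$*, Int. J. Math. Math. Sci. 28 (2001), 63–82.

Shelah [98]: S. Shelah, *Proper and Improper Forcing*, second edition, Springer, 1998.
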